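\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{definition}{{\sc Definition}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Partial revelation in a network of traders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \citet{APV} study a market in which one trader learns the return of an asset and can disclose it to her neighbors before orders are placed. They prove that the equilibrium is unique and that she discloses exactly the values in a bounded interval. We give a shorter proof of this theorem under the same assumptions. The key observation is that, state by state, the estimate her neighbors end up with is monotone in the inference they draw from silence. Bayes' rule then becomes a strictly increasing equation in one unknown, whose root gives existence, uniqueness and a positive probability of revelation together. We also recover the result that the price does not always reveal the return.
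\end{abstract}

\section{Introduction}

Why would a trader who alone knows what an asset is worth tell her competitors? \citet{APV}, henceforth APV, answer this question in a market modeled on \citet{Kyle}. One strategic trader learns the fundamental and decides whether to show it to her out-neighbors in a given network, after which all traders submit orders. The main theorem of APV (their Proposition 3) says that this game has a single Perfect Bayesian Equilibrium and describes it. An informed trader who has someone to talk to reveals moderate news and conceals extreme news of either sign.

The difficulty in the theorem is a fixed point. What the neighbors infer from silence determines which values are revealed, and these values in turn determine what silence means. Both ends of the revelation interval move with the inference, and the mean of the concealed values is not monotone in it. APV differentiate this truncated mean and sign the derivative at each fixed point, under the assumption that the neighbors do not sell after silence. Two further arguments by contradiction exclude full revelation and an empty interval. The order of the traders who are out of reach is then checked to be a best response.

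We work with a different quantity. Suppose that silence is read as meaning that the expected fundamental is $b$. In state $r$ the neighbors' final estimate is $r$ if the state is revealed and $b$ if it is not. For each fixed $r$, this estimate is a nondecreasing function of $b$. Bayes' rule asks that it equal the prior mean on average, and that determines $b$. The argument differentiates nothing and needs no sign restriction on trades. The same equation shows that the revelation interval is nonempty, and averaging the first-order conditions delivers the remaining orders. Every step is an equivalence, so existence and uniqueness are proved together.

The proof of the theorem consists of Lemmas \ref{lem:interval} and \ref{lem:root} and a short assembly, and it relies on no result of APV. Their conclusions on prices and on who observes the informed trader's identity follow in a few more lines. Their separate result on network formation is not treated here.

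\subsection*{Related Literature}

The model and the results stated below are due to APV, whose proof of the main theorem is the only earlier one we know. Our contribution is the proof. The payoff comparison in Lemma \ref{lem:interval} is also theirs, and we only write it in factored form.

The fixed point belongs to the theory of verifiable disclosure. In the model of \citet{Dye} and \citet{JK}, a manager who may be uninformed discloses all values above a threshold, and \citet{ADK} characterize that threshold as the minimizer of the posterior mean after silence. Writing Bayes' rule as the requirement that posterior means average to the prior mean is a standard device in that setting, and we borrow it. There, monotonicity is evident, because an informed manager obtains the larger of the true value and the value attached to silence. The point of Lemma \ref{lem:root} is that monotonicity survives when disclosure is two-sided and both thresholds move.

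Equilibria that conceal both tails also have precedents, in the Cournot duopoly of \citet{CV} and in the managerial disclosure model of \citet{HMS}. Finally, averaging first-order conditions is routine in linear-quadratic games, and the sum of squares used for Corollary \ref{cor:neighbors} is the uniqueness argument familiar from team theory \citep{Radner}.

Section \ref{sec:model} recalls the game and Section \ref{sec:analysis} states the equilibrium results. Section \ref{sec:price} turns to prices, and Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{The Model}\label{sec:model}

\subsection{The trading stage}

An asset with random return $\tilde V$ is in fixed supply $Q$. Non-strategic demand at price $P$ is $H-KP$, where $K>0$ and the numbers $H,K,Q$ are commonly known. Each of $N$ strategic traders submits an order $x_j\in\mathbb R$. With $X=\sum_j x_j$, the market clears at $P=(X+H-Q)/K$, and trader $j$ earns
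\[
\pi_j=x_j(V-P)=\frac1K\,x_j\,(r-X),\qquad\text{where } r\equiv KV-H+Q .
\]
The fundamental $\tilde r$ has a distribution $F$ with a density, support $\mathbb R$ and finite mean $\bar r>0$.

\subsection{The information-acquisition stage}

Independently of $\tilde r$, Nature selects trader $i$ with probability $p_i$, and nobody with probability $1-\sum_i p_i$. Everyone sees Nature's choice, but only the selected trader sees $r$. In a commonly known directed network, $i$ has a set $\hat N_i$ of $\ell_i$ out-neighbors. She either shows $r$ to all of them or stays silent. We call $i$ and her out-neighbors \emph{insiders} and the other $N-\ell_i-1$ traders \emph{outsiders}. Outsiders observe neither $r$ nor $i$'s decision.

\subsection{The full game}

Orders are placed simultaneously after the revelation decision. For each selected trader $i$, a strategy profile specifies:
\begin{itemize}
\item her decision $g_i(r)\in\{0,1\}$, where $1$ means revelation;
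\item her order, $x_i(r)$ after revelation and $\bar x_i(r)$ after silence;
\item the order of each out-neighbor $j$, $y_j(r,i)$ after revelation and $\bar y_j(i)$ after silence;
\item the order $z_k(i)$ of each outsider $k$.
\end{itemize}
It also specifies an order $z_k(\emptyset)$ for each trader in case nobody is selected.

\section{Analysis of the Model}\label{sec:analysis}

\subsection{Trading behavior and Perfect Bayesian Equilibrium}

\begin{definition}
A Perfect Bayesian Equilibrium (PBE) consists of a strategy profile and beliefs such that every choice is optimal at the information set where it is made, and beliefs satisfy the following. A trader who has seen $r$ is certain of it. A trader who has seen only Nature's choice keeps the prior. After silence, out-neighbors use Bayes' rule if silence has positive probability.
\end{definition}

No restriction is placed on beliefs after a silence of probability zero. As in APV, uniqueness is understood up to the decision at the two endpoints of the revelation interval, where the informed trader is indifferent.

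Write $\E_j$ for trader $j$'s expectation when she trades, and let $X_{-j}=X-x_j$. Her expected profit $x_j\big(\E_j(\tilde r-X_{-j})-x_j\big)/K$ is a strictly concave quadratic in $x_j$. Her order is therefore optimal if and only if
\begin{equation}\label{eq:foc}
x_j=\E_j(\tilde r-X),
\end{equation}
and she then expects to earn $x_j^2/K$.

\subsection{Equilibrium analysis of the full game}

Fix a selected trader $i$ with $\ell=\ell_i\ge1$, and drop the index $i$ for the moment. Her problem depends on the traders who do not see $r$ through two numbers: the outsiders' total order $Z=\sum_k z_k$, and her out-neighbors' total order after silence, $Y=\sum_{j}\bar y_j$. We replace $Y$ by a number $b$, and define $a=a(b)$, through
\begin{equation}\label{eq:ab}
Y=\ell\,\frac{b-Z}{\ell+2},\qquad\qquad a(b)=\frac{4Z+\ell b}{\ell+4}.
\end{equation}
This is only a change of variable and assumes nothing about beliefs. Let $I(b)$ be the open interval with endpoints $a(b)$ and $b$, in whichever order they come.

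\begin{lemma}\label{lem:interval}
Given $Z$ and $Y$, all choices made by traders who know $r$ are optimal if and only if
\[
x(r)=y_j(r)=\frac{r-Z}{\ell+2}\quad\text{for all } j\in\hat N_i,\qquad \bar x(r)=\frac{r-Z-Y}{2},
\]
and, endpoints aside, $i$ reveals exactly the values $r\in I(b)$.
\end{lemma}

Since $I(b)$ is bounded, silence has positive probability whatever the out-neighbors do, so Bayes' rule always applies to it. Their orders will turn out to be optimal precisely when $b$ is the mean of the concealed values.

\begin{lemma}\label{lem:root}
For every $Z\in\mathbb R$, the equation
\begin{equation}\label{eq:bayes}
b=\E\big(\tilde r\mid \tilde r\notin I(b)\big)
\end{equation}
has exactly one real solution. If $Z<\bar r$, this solution satisfies $a(b)<b$.
\end{lemma}

We can now state the theorem of APV. For an interval $(a_i,b_i)$, write
\[
\phi_i=F(b_i)-F(a_i),\qquad \mu_i=\int_{a_i}^{b_i}r\,dF(r).
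\]

\begin{proposition}[equilibrium uniqueness and characterization]\label{prop:main}
The game has a unique PBE. In it every outsider orders $\bar r/(N+1)$, as does every trader when nobody is selected. Suppose that $i$ is selected, and let $Z_i=(N-\ell_i-1)\,\bar r/(N+1)$. If $\ell_i=0$, she orders $(r-Z_i)/2$. If $\ell_i\ge1$, there are numbers $a_i<b_i$, so that $0<\phi_i<1$, with the following properties.
\begin{enumerate}
\item[(a)] If $r\notin(a_i,b_i)$, she stays silent and, for all $j\in\hat N_i$,
\begin{gather*}
\bar y_j(i)=\frac{b_i-Z_i}{\ell_i+2}
=\frac{\bar r\big((1-\phi_i)\ell_i+(N-1)\phi_i+2\big)-(N+1)\mu_i}{(1-\phi_i)(N+1)(\ell_i+2)},\\
\bar x_i(r)=\frac{r-Z_i-\ell_i\,\bar y_j(i)}{2}.
\end{gather*}
\item[(b)] If $r\in(a_i,b_i)$, she reveals and, for all $j\in\hat N_i$,
\[
x_i(r)=y_j(r,i)=\frac{r-Z_i}{\ell_i+2}.
\]
\item[(c)] The endpoints are the only pair $a_i<b_i$ that solves
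\[
a_i=\frac{4Z_i+\ell_i b_i}{\ell_i+4},\qquad b_i=\frac{\bar r-\mu_i}{1-\phi_i}.
\]
\end{enumerate}
The same formulas give the orders that follow a deviation in the revelation decision.
\end{proposition}

Allowing randomization would add no equilibria, because optimal orders are unique and the informed trader is indifferent only at $a_i$ and $b_i$. The next corollary says that silence is good news and that it leads the out-neighbors to buy more than the outsiders.

\begin{corollary}\label{cor:news}
If $\ell_i\ge1$, then $a_i<\mu_i/\phi_i<\bar r<b_i$, and $\bar y_j(i)>\bar r/(N+1)>0$ for all $j\in\hat N_i$.
\end{corollary}

APV also consider a \emph{neighbors-know scenario}, in which only the insiders observe that $i$ was selected. Each trader $k$ must then place the same order $z_k$ after every choice of Nature that does not make her an insider. This links the different branches of the game but does not change the outcome.

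\begin{corollary}\label{cor:neighbors}
In the neighbors-know scenario the profile of Proposition \ref{prop:main} is a PBE, and every PBE agrees with it after each choice of Nature that has positive probability.
\end{corollary}

\section{Informational efficiency}\label{sec:price}

Fix a selected trader $i$ with $\ell_i\ge1$. Let $P^R(r)$ and $P^S(r)$ be the prices that the equilibrium orders produce in state $r$ after revelation and after silence. The equilibrium price is $P^R$ on $(a_i,b_i)$ and $P^S$ elsewhere. It drops at $a_i$, so states on opposite sides of that point can share a price. The following is Proposition 6 of APV, with explicit bounds.

\begin{proposition}\label{prop:price}
For every $r\in(a_i,b_i)$ we have $P^R(r)<P^S(r)$. Moreover, the numbers
\[
r'=a_i-\frac{\ell_i(b_i-a_i)}{\ell_i+2},\qquad r''=a_i+\frac{\ell_i(b_i-a_i)}{2(\ell_i+1)}
\]
satisfy $r'<a_i<r''<b_i$, and each state in $(r',a_i)$ has the same equilibrium price as exactly one state in $(a_i,r'')$.
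\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Uniqueness in this market has a simple source. Revealing $r$ has the same effect as a silence that is read as $r$, and the informed trader's profit is convex in the way silence is read. The readings against which she prefers to reveal therefore form an interval adjacent to $r$. This makes her neighbors' estimate monotone in the reading, state by state, and leaves room for only one reading that is right on average.

The proof also isolates the role of the assumption $\bar r>0$, which serves only to give $Z_i<\bar r$. If $\bar r<0$, the equilibrium is the mirror image of the one above. If $\bar r=0$, it is still unique, but the revelation interval is empty.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:interval}]
After revelation, \eqref{eq:foc} says that each of the $\ell+1$ insiders orders $r-X$. They thus place a common order $x$, and $x=r-Z-(\ell+1)x$. After silence, \eqref{eq:foc} for $i$ reads $\bar x=r-Z-Y-\bar x$. These equations give the stated orders. Substituting \eqref{eq:ab},
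\begin{equation}\label{eq:gap}
x(r)-\bar x(r)=\frac{\ell\,(b-r)}{2(\ell+2)},\qquad
x(r)+\bar x(r)=\frac{(\ell+4)(r-a)}{2(\ell+2)}.
\end{equation}
The gain from revealing, $\big(x(r)^2-\bar x(r)^2\big)/K$, is therefore a positive multiple of $(b-r)(r-a)$. It is positive on $I(b)$ and negative outside the closure of $I(b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:root}]
Define
\[
m_b(r)=\begin{cases} r&\text{if } r\in I(b),\\ b&\text{otherwise,}\end{cases}
\qquad\qquad M(b)=\E\, m_b(\tilde r).
\]
Then $M(b)-\bar r=\Pr\big(\tilde r\notin I(b)\big)\big[\,b-\E(\tilde r\mid\tilde r\notin I(b))\big]$, and the probability is positive. So \eqref{eq:bayes} is equivalent to $M(b)=\bar r$. We show that $M$ is an increasing bijection of $\mathbb R$.

Fix $r$. We have $r\in I(b)$ if and only if $(b-r)(r-a(b))>0$. As a function of $b$, this product is a concave quadratic that vanishes at $b=r$. It is thus positive exactly on an open interval, possibly empty, that has $r$ as an endpoint. The map $b\mapsto m_b(r)$ equals $r$ on that interval and is the identity elsewhere, so it is nondecreasing. If $b<b'$, then $m_b(r)=b<b'=m_{b'}(r)$ for all $r$ outside the bounded set $I(b)\cup I(b')$. Hence $M$ is strictly increasing.

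Next, $m_b(r)$ always lies between $a(b)$ and $b$, so $M(b)\to\pm\infty$ as $b\to\pm\infty$. If $b_n\to b$, then $m_{b_n}(r)\to m_b(r)$ for all $r\notin\{a(b),b\}$. Since $F$ has no atoms, $M$ is continuous by bounded convergence. Thus $M(b)=\bar r$ has exactly one solution.

Finally, $I(Z)$ is empty, so $M(Z)=Z$. If $Z<\bar r$, the solution therefore exceeds $Z$, and $b-a(b)=4(b-Z)/(\ell+4)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Nature's choice is public, so we may treat each choice separately. Let $i$ be selected, with $\ell\ge1$. A profile is a PBE if and only if it has the form in Lemma \ref{lem:interval} and \eqref{eq:foc} holds for the two groups who do not see $r$. In a profile of that form all orders are piecewise affine in $r$, hence integrable.

\emph{Out-neighbors after silence.} Here $r-X=\bar x(r)$, which is affine in $r$. So \eqref{eq:foc} reads
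\[
\bar y_j=\bar x\big(\E(\tilde r\mid\tilde r\notin I(b))\big)\qquad\text{for all } j\in\hat N_i .
\]
This makes the $\bar y_j$ equal, and by \eqref{eq:ab} and \eqref{eq:gap} their average is $Y/\ell=x(b)=\bar x(b)$. Since $\bar x$ is injective, the conditions hold if and only if every $\bar y_j$ equals $(b-Z)/(\ell+2)$ and $b$ solves \eqref{eq:bayes}. By Lemma \ref{lem:root}, for each $Z$ there is thus exactly one way for all insiders to behave optimally.

\emph{Outsiders.} Let the insiders behave in that way, and put $D=\E(\tilde r-X)$. Taking expectations in \eqref{eq:foc} shows that each insider orders $D$ on average, so
\[
D=\bar r-(\ell+1)D-Z .
\]
For an outsider, \eqref{eq:foc} reads $z_k=D$. The outsiders are therefore optimizing if and only if they place a common order $z$ with $(\ell+2)z=\bar r-(N-\ell-1)z$, that is, $z=\bar r/(N+1)$.

So exactly one profile meets all the conditions, and in it $Z=Z_i$. (This is also true when there are no outsiders, both sides being zero.) Since $Z_i<\bar r$, Lemma \ref{lem:root} gives $a_i<b_i$, and full support gives $0<\phi_i<1$. Part (c) restates \eqref{eq:ab} and \eqref{eq:bayes}. Parts (a) and (b) list the orders found above, and the second expression for $\bar y_j(i)$ comes from substituting $Z_i$ and $b_i=(\bar r-\mu_i)/(1-\phi_i)$ into the first.

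If $\ell=0$, then \eqref{eq:foc} says that $i$ orders $(r-Z)/2$, and the paragraph on outsiders applies unchanged. If nobody is selected, \eqref{eq:foc} says that all traders order the same $z$, with $z=\bar r-Nz$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:news}]
The conditional mean $\mu_i/\phi_i$ lies in $(a_i,b_i)$. By part (c) of Proposition \ref{prop:main}, $\bar r=\phi_i(\mu_i/\phi_i)+(1-\phi_i)b_i$, so $\bar r$ lies strictly between $\mu_i/\phi_i$ and $b_i$. Consequently $\bar y_j(i)>(\bar r-Z_i)/(\ell_i+2)=\bar r/(N+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neighbors}]
Let $z=\bar r/(N+1)$. In the profile of Proposition \ref{prop:main}, the order $z$ is optimal for trader $k$ after each choice of Nature that does not make her an insider. It remains optimal when she cannot tell these choices apart, so the profile is a PBE.

Conversely, take any PBE. The insiders' behavior is still determined by $Z$ as above, so it suffices to show that all other traders order $z$. Let $\omega$ be Nature's choice, and put $d_j=\E(x_j\mid\omega)-z$ and $S=\sum_j d_j$. Then $\E(\tilde r-X\mid\omega)=z-S$. Let $O_j$ be what $j$ observes about $\omega$. Either $O_j$ identifies $\omega$, or $j$ places the constant order $z_j$. In both cases, averaging \eqref{eq:foc} gives $d_j=-\E(S\mid O_j)$. Hence $\E\, d_j^2=-\E(d_jS)$, and summing over $j$ yields
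\[
\sum_j\E\, d_j^2=-\E\, S^2\le0 .
\]
So every $d_j$ vanishes at each $\omega$ of positive probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:price}]
By \eqref{eq:foc}, the informed trader's order equals $r-X$. Thus
\[
KP^R(r)=r-x_i(r)+H-Q,\qquad KP^S(r)=r-\bar x_i(r)+H-Q .
\]
These functions are affine, with slopes $(\ell_i+1)/(\ell_i+2)$ and $1/2$ respectively. By \eqref{eq:gap},
\[
K\big(P^S(r)-P^R(r)\big)=\frac{\ell_i(b_i-r)}{2(\ell_i+2)},
\]
which is positive for $r<b_i$. Dividing the value of this gap at $a_i$ by the two slopes gives $r''-a_i$ and $a_i-r'$ respectively, so $P^R(r'')=P^S(a_i)$ and $P^S(r')=P^R(a_i)$. Also $r'<a_i<r''<b_i$, since $0<\ell_i<2(\ell_i+1)$. The equilibrium price therefore maps each of $(r',a_i)$ and $(a_i,r'')$ bijectively onto $\big(P^R(a_i),P^S(a_i)\big)$.
\end{proof}

\end{document}
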